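# Fossil Charge Fluctuations and the Abundance of Squeezed-Out Dark Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a dark $SU(3)$ sector with only heavy quarks confines, the quarks are swept into shrinking pockets and mostly annihilate. The net quark number of each pocket survives, and it has so far been estimated as the square root of the number of trapped particles. We calculate it from the transport of the conserved charge and find that this estimate misses the leading term. Fluctuations generated while the quarks were relativistic outlive freeze-out and raise the minimum relic abundance by roughly one to three orders of magnitude. We derive this floor in closed form for arbitrary pocket geometry. It does not involve the annihilation cross section, the contraction speed or the mechanism of baryon formation. In a standard cosmology, and for our reference inputs, it lowers the largest allowed confinement scale from about 30 TeV to 2.4 TeV. We also include the quark pressure in the wall motion and obtain an analytic ceiling on the symmetric relic. At a confinement scale of 1 TeV the two bounds place the dark matter mass between 0.5 and 10 PeV.

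## 1 Introduction

A confining dark sector explains the stability of dark matter (DM) in the way the Standard Model (SM) explains that of the proton; see Ref. [1] for a review. If all the dark quarks are much heavier than the confinement scale $\Lambda$, confinement is a first-order transition, and it takes place after the quarks freeze out.

Building on Witten's picture of phase separation [2], Asadi, Kramer, Kuflik, Ridgway, Slatyer and Smirnov showed that the quarks are then trapped in contracting pockets of the deconfined phase, where they annihilate a second time [3, 4]. They argued that a pocket holding $N$ particles has an accidental net charge of order $\sqrt N$, which survives, and that the abundance lies close to this floor. They obtained DM masses of 1–100 PeV for $\Lambda\sim1$–100 TeV, above the unitarity bound [5]. Late glueball decays can raise the mass further [6].

Gouttenoire, Kuflik and Liu added hadron formation at the pocket wall and found masses up to about 1 PeV [7]. They neglected the pressure of the trapped quarks and left its effect open. They noted that the earlier prediction would be recovered if the wall were sufficiently slow. All of these studies use the $\sqrt N$ floor, as does recent work [8].

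In this work we calculate the floor. The charge in a pocket-sized region is conserved and relaxes slowly, so it retains a record of the era when quarks were as numerous as gluons. We call this the *fossil* contribution. Our main result is

$$
\frac{\Omega}{\Omega_{\rm DM}}\;\ge\;0.48\,F\left(\frac{m_{\rm DM}}{\rm PeV}\right)^{1/2}\left(\frac{\Lambda}{\rm TeV}\right)^{5/4}\left(\frac{d_h}{10}\right)^{1/2}\left(\frac{4}{\bar d}\right)^{5/4}.\tag{1.1}
$$

Here $d_h$ and $\bar d$ are two averages of the quark diffusion coefficient in units of $1/T$. The transition enters only through an explicit function $F$, which lies between 0.66 and 1 for the pockets of Ref. [3] when $\Lambda\ge1$ TeV. Most of the window found there is therefore overclosed, however slowly the pockets contract. Our second result bounds the abundance from above, with both quark pressure and the wall processes of Ref. [7] included.

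Two ideas come from other fields. Charge fluctuations are known to control the survivors of diffusive particle–antiparticle annihilation [9]. In heavy-ion physics, long-wavelength fluctuations of a conserved charge are known to remember an earlier phase [10], and our Eq. (3.1) is the standard equation used there [11]. Ref. [12] studied a different cosmological effect of diffusion, which limits the annihilation rate when the diffusion length falls below the particle spacing. To our knowledge the fossil contribution to the relic abundance has not been identified before.

Section 2 describes the cosmology and our assumptions. Section 3 derives the two bounds and evaluates them. We comment on searches in Sec. 4 and conclude in Sec. 5. Three appendices give the microscopic derivation, the diffusion coefficient and the details of the pressure bound.

## 2 An Overview of the Thermal History

### 2.1 The model and the Poisson estimate

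We take $SU(3)$ with one fundamental Dirac quark of mass $m\ge100\Lambda$. We set $T_c=\Lambda$ and $m_{\rm DM}=3m$. A portal keeps the dark sector at the SM temperature. We use a constant $g_*=120$, so that at the transition $H_c=3.63\,\Lambda^2/M_{\rm pl}$ and $s=52.6\,\Lambda^3$, with $M_{\rm pl}=2.4\times10^{18}$ GeV.

With $\langle\sigma v\rangle=\zeta_a\pi\alpha^2/m^2$, the frozen-out yield of quarks plus antiquarks is [7]

$$
Y_q\simeq\frac{0.48\,x_f\,m}{\sqrt{g_*}\,\zeta_a\alpha^2M_{\rm pl}},\qquad \alpha=\frac{6\pi}{31\ln(m/\Lambda)}.\tag{2.1}
$$

We use $x_f=20$ and $\zeta_a=0.25$. The pocket radius when half of the volume has converted was estimated in Ref. [3] as

$$
R_i\Lambda=\max\left[10^{-6}(M_{\rm pl}/\Lambda)^{0.9},\ (10^{-4}M_{\rm pl}/\Lambda)^{2/3}\right].\tag{2.2}
$$

Let $Y$ be the yield of quarks and antiquarks that end up in baryons and antibaryons. The observed density, $\Omega_{\rm DM}h^2=0.12$, gives $\Omega/\Omega_{\rm DM}=mY/(0.437\ {\rm eV})$. The Poisson estimate of the floor is

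$$
Y_P=\frac{Y_q}{\sqrt N},\qquad N=\frac{4\pi}{3}R_i^3\,sY_q.\tag{2.3}
$$

### 2.2 Diffusion before confinement

Quarks in the gluon plasma diffuse with a coefficient $D=d(T)/T$. We use comoving coordinates with scale factor $a=\Lambda/T$, and define a diffusion time $\tau$ by

$$
d\tau=\frac{D\,dt}{a^2}=\frac{d(T)\,da}{\Lambda H_c}.\tag{2.4}
$$

Its value at the transition is the square of the diffusion length,

$$
\ell^2=\frac{\bar d}{\Lambda H_c},\qquad \bar d\equiv\int_0^1 da\;d(\Lambda/a).\tag{2.5}
$$

Appendix B gives $\bar d\simeq4$. Then $\ell\Lambda=5.1\times10^7\,({\rm TeV}/\Lambda)^{1/2}$, and

$$
R_i/\ell=\max\left[1.35\,({\rm TeV}/\Lambda)^{0.4},\ 0.75\,({\rm TeV}/\Lambda)^{1/6}\right].\tag{2.6}
$$

Over the whole earlier history of the universe, charge therefore travels only a few pocket radii.

This is why the Poisson estimate fails. Random motion builds up charge fluctuations at a rate proportional to the number of carriers. Annihilation removes carriers but does not undo the transport that has already occurred. The relativistic era makes up only a fraction of order $\Lambda/m$ of the diffusion time, but it has $10^7$–$10^9$ times more carriers. Its imprint dominates on scales of order $\ell$.

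### 2.3 Summary of assumptions

The floor rests on four assumptions.

1. The universe is radiation dominated from $T\gg m$ through the transition. The plasma is not stirred before the transition, and no entropy is injected afterwards.
2. Dark quark number is a conserved global charge with no coupling to a light vector. Quarks and antiquarks are transported alike.
3. Until the pockets become isolated, the motion of the walls is independent of the net charge. This is accurate because the net charge density found below is at most about $2\times10^{-4}$ of the total quark density.
4. As in Refs. [3, 7], baryons form only after the pockets are isolated, and they are not recaptured by other pockets.

We do not assume that the pockets are spherical, equal in size or homogeneous.

## 3 Bounds on the Relic Abundance

### 3.1 The spectrum of charge fluctuations

Let $\rho$ be the comoving density of quarks minus antiquarks. Charge conjugation prevents it from mixing linearly with energy and momentum. On scales far above the mean free path it obeys

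$$
\partial_\tau\rho=\nabla^2\rho+\nabla\cdot\big(\sqrt{2\chi}\,\boldsymbol\xi\big),\tag{3.1}
$$

where $\boldsymbol\xi$ is unit Gaussian white noise. In equilibrium, the fluctuation–dissipation theorem identifies $\chi$ with the equilibrium charge variance per comoving volume, $\chi_{\rm eq}$. In a dilute gas, $\chi$ is the comoving density of quarks plus antiquarks, whether or not they are in chemical equilibrium (App. A). Since freeze-out leaves an excess of particles, $\chi\ge\chi_{\rm eq}$ at all times.

Solving Eq. (3.1) mode by mode gives the power spectrum at the transition,

$$
P(k)=P_{\rm in}(k)\,e^{-2k^2\ell^2}+2k^2\int_0^{\ell^2}d\tau\,\chi(\tau)\,e^{-2k^2(\ell^2-\tau)}.\tag{3.2}
$$

The initial spectrum $P_{\rm in}$ is non-negative and $e^{2k^2\tau}\ge1$. Hence

$$
P(k)\ge P_0(k)\equiv2Wk^2e^{-2k^2\ell^2},\qquad W\equiv\int d\tau\,\chi_{\rm eq}.\tag{3.3}
$$

This holds even if the universe starts out exactly neutral at every point.

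To evaluate $W$, put $x=m/T$, so that $d\tau=d(T)\,dx/(mH_c)$. The plasma is weakly coupled at $T\sim m$, and

$$
\chi_{\rm eq}=12\Lambda^3\int\frac{d^3p}{(2\pi)^3}f(1-f),\qquad f=\frac1{e^{r}+1},\quad r=\sqrt{p^2+x^2}.
$$

The integral over $x$ and $\mathbf p$ covers half of a four-dimensional space. It equals $\pi^2\int dr\,r^3f(1-f)=\tfrac92\pi^2\zeta(3)$. Therefore

$$
W=\frac{27\zeta(3)}{4\pi}\,\frac{d_h\Lambda^3}{mH_c},\tag{3.4}
$$

where $d_h$ is the average of $d(T)$ with weight $\chi_{\rm eq}\,dx$. This weight is concentrated at $T\sim m/2$.

It is useful to see where the Poisson estimate sits. Take $P_{\rm in}=0$ and approximate $\chi\simeq\chi_{\rm eq}+sY_q$. Up to corrections of relative order $d_h\Lambda/(\bar d\,m)$ at $k\ell\sim1$,

$$
P(k)\simeq sY_q\big(1-e^{-2k^2\ell^2}\big)+2Wk^2e^{-2k^2\ell^2}.\tag{3.5}
$$

Equation (2.3) keeps only the $k\ell\gg1$ limit of the first term. For $\Lambda=1$ TeV and $m=1$ PeV, the ratio of the two coefficients is $W/(\ell^2sY_q)\simeq7\times10^5$.

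### 3.2 A floor for arbitrary pockets

Fix the history of the walls. Let $w_j(\mathbf x)\ge0$ be the probability that a unit of charge at $\mathbf x$ at the start of the transition ends up in pocket $j$, so that $\sum_jw_j=1$. Choose a center $\mathbf x_j$ for each pocket. The only property of the transition that we need is the mean square distance over which a pocket collects charge,

$$
\Delta^2\equiv\frac1V\sum_j\int d^3x\;w_j(\mathbf x)\,|\mathbf x-\mathbf x_j|^2,\tag{3.6}
$$

where $V$ is a large volume.

The net charge $Q_j$ of a pocket is $\int w_j\rho$ plus noise of zero conditional mean (App. A). Whatever reactions follow, the pocket releases at least $|Q_j|$ quarks or antiquarks inside stable hadrons.

Define the inner product $(u,v)=\int\frac{d^3k}{(2\pi)^3}\,\tilde u^*\tilde v\,P_0$. By Eq. (3.3), $\rho$ is a Gaussian field with spectrum $P_0$ plus an independent remainder. Neither the remainder nor the later noise can lower $\langle|Q_j|\rangle$, because the absolute value is convex and the Gaussian is symmetric. Thus

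$$
\langle|Q_j|\rangle\ge\sqrt{2/\pi}\;(w_j,w_j)^{1/2}.\tag{3.7}
$$

We bound this norm with a test function. For $y\ge1$ define

$$
C_y(r)=2W\int\frac{d^3k}{(2\pi)^3}\,k^2e^{-2yk^2\ell^2}\,\frac{\sin kr}{kr}.
$$

Gaussian integration, together with $\sin z/z\ge1-z^2/6$, gives

$$
C_y(0)=\frac{\rho_0^2}{y^{5/2}},\qquad C_y(r)\ge C_y(0)\left(1-\frac{5r^2}{24y\ell^2}\right),\qquad \rho_0^2\equiv\frac{3W}{2(8\pi)^{3/2}\ell^5}.\tag{3.8}
$$

Choose $\tilde\phi_j=e^{-i\mathbf k\cdot\mathbf x_j}e^{-2(y-1)k^2\ell^2}$. Then $(\phi_j,\phi_j)=C_{2y-1}(0)$ and $(w_j,\phi_j)=\int d^3x\,w_j\,C_y(|\mathbf x-\mathbf x_j|)$. The Cauchy–Schwarz inequality now gives

$$
(w_j,w_j)^{1/2}\ge\rho_0\,\frac{(2y-1)^{5/4}}{y^{5/2}}\int d^3x\;w_j\left(1-\frac{5|\mathbf x-\mathbf x_j|^2}{24y\ell^2}\right).
$$

The right-hand side is linear in $w_j$, so the sum over pockets can be done without knowing their shapes. Dividing by $sV$, we obtain

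$$
\boxed{\,Y\ge F\,Y_0\,},\qquad F=\max_{y\ge1}\ \frac{(2y-1)^{5/4}}{y^{5/2}}\left(1-\frac{5\Delta^2}{24y\ell^2}\right),\tag{3.9}
$$

where

$$
Y_0=\sqrt{\frac2\pi}\,\frac{\rho_0}{s}=2.66\times10^{-3}\,\frac{d_h^{1/2}}{\bar d^{\,5/4}}\left(\frac\Lambda m\right)^{1/2}\left(\frac{H_c}{\Lambda}\right)^{3/4}.\tag{3.10}
$$

The bound is sharp for small pockets. The triangle inequality gives $(w_j,w_j)^{1/2}\le\rho_0\int w_j$, so the field with spectrum $P_0$ contributes at most $Y_0$, while $F\to1$ as $\Delta/\ell\to0$. In this limit neighboring pockets sample the same smooth charge field, and dividing space more finely changes nothing.

As a check at finite size, let $w_j$ be the indicator function of a ball of radius $R$, for which $\Delta^2=3R^2/5$. The factor $k^2$ in $P_0$ turns the norm into a double surface integral,

$$
(w_j,w_j)=\frac{16\pi^2R^4W}{(8\pi\ell^2)^{3/2}}\int_{-1}^1d\mu\,\mu\,e^{-b(1-\mu)},\qquad b=\frac{R^2}{4\ell^2}.
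$$

The exact counterpart of $F$ is then given by $F_{\rm ball}^2=\frac{3}{2b^3}\left[b-1+(b+1)e^{-2b}\right]$. Table 1 shows that little is lost by leaving the geometry arbitrary.

| $\Delta/\ell$ | 0.5 | 1 | 1.35 | 2 | 5 |
|---|---|---|---|---|---|
| $y$ used | 1 | 1.1 | 1.25 | 1.9 | 9.6 |
| $F$ | 0.95 | 0.80 | 0.66 | 0.41 | 0.060 |
| $F_{\rm ball}$ | 0.95 | 0.82 | 0.70 | 0.50 | 0.11 |

*Table 1: The general bound and the exact result for a spherical collection region.*

### 3.3 The effect of quark pressure

A pocket can also emit baryons of its minority sign. To bound this symmetric component we adopt the model of Refs. [3, 7], with identical, spherical, homogeneous pockets. The result of this subsection depends on that model, whereas Eq. (3.9) does not.

Let $n_\pm$ be the majority and minority densities in a pocket, $n=n_++n_-$, and $\epsilon=1-T/T_c$. In Ref. [3] the wall speed is set by heat removal, $v_w=(T_{\rm wall}-T)/T_c$, and $T_{\rm wall}$ is fixed by the balance of forces. We keep the quark pressure $nT_c$ in that balance at all times. Together with the temperature equation of Ref. [3], this gives

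$$
v_w=-\dot R=\epsilon+\frac{2\gamma/R-nT_c}{L},\qquad \dot\epsilon=H_c-\frac{3cR^2}{R_i^3}\,v_w.\tag{3.11}
$$

The latent heat is $L=1.413\Lambda^4$, the surface tension is $\gamma=0.02\Lambda^3$, and $c=5\times10^{-3}$.

The wall never reverses. If $v_w$ reached zero we would have $\dot\epsilon>0$ and $\dot n\le0$, and so $\dot v_w>0$. It follows that the density is capped:

$$
2n_-T_c\le nT_c\le L\epsilon+2\gamma/R.\tag{3.12}
$$

The cap rises as the universe cools, but the quarks annihilate before it rises far. Let $e^{-u}$ be the fraction of minority quarks still in the pocket. In App. C we show that

$$
\epsilon^2\le\epsilon_1^2+\epsilon_2^2\,u,\qquad \epsilon_1=3.34\,(H_cR_i)^{3/5},\qquad \epsilon_2^2=\frac{4H_cT_c}{L\langle\sigma v\rangle}.\tag{3.13}
$$

Next we need the branching ratio into baryons. Let $v_q$ be the quark speed and $\nu=\pi v_q/(16\Lambda^3)$. With unit form factor, the rates of Ref. [7] per unit wall area are:

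- $\nu\,n_+n_-$ for meson formation;
- $\nu\,\pi n_-^3/(24\Lambda^3)$ for baryon formation from three minority quarks;
- $\nu\,n_-n_2$ for baryon formation from a quark and a diquark;
- $v_qn_3/4$ for the escape of baryons formed in the bulk.

We assume that the minority diquarks and baryons are trace populations that do not exceed their Saha densities, $n_2\le K_2n_-^2$ and $n_3\le K_3n_-^3$. Dividing the last three rates by the first, we find that at most $Bn_-$ minority baryons leave per minority quark removed, where

$$
B=\frac{\pi}{24\Lambda^3}+K_2+\frac{4K_3\Lambda^3}{\pi}.
$$

For $10^2\le m/\Lambda\le3\times10^3$ one has $B\le0.15/\Lambda^3$ (App. C).

The surviving fraction of minority quarks is therefore $\mathcal S_{\rm sym}\le3B\int du\,e^{-u}n_-$. We insert Eqs. (3.12) and (3.13) and use the concavity of the square root. The surface-tension term changes the result by less than 1% (App. C), leaving

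$$
\boxed{\,\mathcal S_{\rm sym}\le0.32\sqrt{\epsilon_1^2+\epsilon_2^2}\,}.\tag{3.14}
$$

No capture cross section is needed. Sommerfeld enhancement of $\langle\sigma v\rangle$ only lowers this ceiling.

For comparison, drop the pressure, hold $v_w$ fixed and keep the first two wall processes. The minority number then obeys $dN_-/dR=AN_-^2/R^4$ with $A=9v_q/(64\Lambda^3v_w)$. At $R\ll R_i$ the solution is $N_-/R^3=3(1-e^{-u})/A$, which gives $\mathcal S_{\rm sym}=v_w/v_q$.

Take $\Lambda=1$ TeV and $m=1$ PeV, with $v_w=1.7\times10^{-4}$ and $v_q=\sqrt{\Lambda/m}$ from Ref. [3]. The pressure-free value is $5\times10^{-3}$, while Eq. (3.14) gives $\mathcal S_{\rm sym}\le2.8\times10^{-4}$. Quark pressure thus suppresses the symmetric relic here by a factor of about twenty or more.

### 3.4 Results and discussion

Inserting numbers into Eqs. (3.9) and (3.10) gives Eq. (1.1). For the reference values $d_h=10$ and $\bar d=4$ it reads

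$$
\frac{\Omega}{\Omega_{\rm DM}}\ge0.026\,F\left(\frac m\Lambda\right)^{1/2}\left(\frac{\Lambda}{\rm TeV}\right)^{7/4}.\tag{3.15}
$$

A pocket of radius $R_i$ at half conversion has collected charge from a ball of radius $2^{1/3}R_i$, so $\Delta^2=0.95R_i^2$. Diffusion during the transition adds only about $0.01\ell^2$. We set $\Delta=R_i$.

| $\Lambda$ [TeV] | $m_{\rm DM}$ [PeV] | $F$ | Poisson floor | Fossil floor | Ratio |
|---|---|---|---|---|---|
| 1 | 0.3 | 0.66 | $7.7\times10^{-5}$ | 0.17 | 2200 |
| 1 | 3 | 0.66 | $3.7\times10^{-3}$ | 0.54 | 150 |
| 3 | 45 | 0.85 | 1.2 | 11 | 9 |
| 10 | 15 | 0.94 | 0.82 | 31 | 38 |
| 30 | 9 | 0.96 | 0.92 | 96 | 105 |

*Table 2: Lower limits on $\Omega/\Omega_{\rm DM}$ from Eqs. (2.3) and (3.15). The last three points lie near the relic line defined by the Poisson floor.*

Requiring $\Omega\le\Omega_{\rm DM}$ and $m\ge100\Lambda$ gives

$$
m_{\rm DM}\le\frac{4.4\ {\rm PeV}}{F^2}\left(\frac{\rm TeV}{\Lambda}\right)^{5/2},\qquad \Lambda\le2.4\ {\rm TeV}.\tag{3.16}
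$$

The mass limit is 10 PeV at $\Lambda=1$ TeV and 1.2 PeV at $\Lambda=2$ TeV. With the same inputs, the Poisson floor allows $\Lambda$ up to 31 TeV. Below $\Lambda\sim1$ TeV the pockets become larger than $\ell$ and our limit weakens quickly.

The limit on $\Lambda$ is fairly insensitive to the inputs. It becomes 3.3 TeV for $(d_h,\bar d)=(3,4)$ and 1.4 TeV for $(30,2)$. Smaller pockets only strengthen it. For pockets ten times larger than Eq. (2.2), the largest considered in Ref. [3], it becomes 11 TeV, compared with about 120 TeV from the Poisson floor.

For an initially neutral universe, Eqs. (3.5), (3.9) and (3.14) bracket the yield:

$$
FY_0\;\le\;Y\;\lesssim\;Y_0+Y_P+0.32\,Y_q\sqrt{\epsilon_1^2+\epsilon_2^2}.\tag{3.17}
$$

At $\Lambda=1$ TeV and $m=180$ TeV, the first and last terms on the right contribute 0.35 and 0.62 to $\Omega/\Omega_{\rm DM}$, and $Y_P$ is negligible. All three terms increase with $m$. If dark baryons make up all of the DM at this confinement scale, then

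$$
0.5\ {\rm PeV}\lesssim m_{\rm DM}\lesssim10\ {\rm PeV}.\tag{3.18}
$$

Squeezeout therefore still yields thermal DM above the unitarity bound, in a much smaller region than was thought. Whenever the symmetric component is negligible, as Ref. [3] found with quark pressure and without wall processes, Eq. (3.17) fixes the abundance to within the factor $F$.

Finally, we estimate annihilation after the transition. Each pocket releases its net charge as a cloud of one sign. Opposite clouds overlap only after spreading to the pocket spacing, when their density is of the order of the mean. The homogeneous Boltzmann equation then gives a fractional loss $(Y/6)\,s\langle\sigma v\rangle_{B\bar B}/H_c$. With the rearrangement cross section $3\pi/(4\alpha m^2)$ of Ref. [3] and $Y=Y_0$, this is about 1% at $\Lambda=1$ TeV and $m=100\Lambda$. It decreases as either $\Lambda$ or $m/\Lambda$ grows, and we neglect it.

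### 3.5 Extensions

For $SU(N_c)$, Eq. (3.4) is multiplied by $N_c/3$, and $g_*$ and $d(T)$ change. The rest of the derivation is the same. Making baryons harder to assemble by raising $N_c$ cannot push the abundance below the fossil floor.

Our assumptions also show what is needed to evade Eq. (3.16).

- **Late dilution.** An entropy increase by a factor $\mathcal D$, as in Ref. [6], divides Eq. (3.15) by $\mathcal D$. At fixed $F$ the limit on $\Lambda$ grows as $\mathcal D^{4/7}$.
- **Low reheating.** If the plasma was never hotter than $T_{\max}<m$, the integral defining $W$ starts at $x=m/T_{\max}$ and is Boltzmann suppressed. Unlike an ordinary thermal relic, this one is sensitive to temperatures above freeze-out.
- **Gauged quark number.** A light vector adds an Ohmic relaxation term to Eq. (3.1). The floor must then be recalculated.

## 4 Implications for Searches

Signal rates depend on the portal, but two consequences are general.

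- The lightest glueball has a mass of about $7\Lambda$ [6]. Without dilution, Eq. (3.16) puts it below about 17 TeV, compared with about 200 TeV under the Poisson floor. This narrows the range that searches for the portal must cover.
- For $\Lambda\ge1$ TeV the DM is no heavier than about 10 PeV. Its flux through a detector is at least ten times that at the top of the earlier 1–100 PeV window.

The charge domains themselves have a comoving size of order 100 km today, far too small to affect observed structure.

## 5 Conclusion

We calculated the accidental asymmetry that sets the minimum abundance in thermal squeezeout. It is dominated by charge fluctuations generated at $T\sim m/2$, which diffusion has no time to erase. The resulting floor, Eq. (3.9), holds for any pocket geometry and any reactions inside the pockets. It exceeds the Poisson estimate by roughly one to three orders of magnitude in the previously allowed region with $\Lambda\ge1$ TeV. In a standard cosmology it restricts $\Lambda$ to a few TeV or less.

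We also showed, within the homogeneous pocket model, that quark pressure caps the density at which the second annihilation takes place. This gives the ceiling of Eq. (3.14).

The main remaining uncertainties in the floor are the diffusion coefficient at $T\sim m$, which can be computed in kinetic theory, and the collection length $\Delta$. If the pockets have a broad range of sizes, baryons from those that collapse first could be recaptured by others, which would effectively increase $\Delta$. Quantifying this requires a three-dimensional treatment of the transition.

## Appendix A: Microscopic Derivation of the Charge Fluctuations

Here we show that Eq. (3.2) holds for a dilute gas out of chemical equilibrium. Consider particles of charge $q_i=\pm1$ performing independent Brownian motions, $d\mathbf x_i=\sqrt2\,d\mathbf B_i(\tau)$. Neutral pairs are created and destroyed locally, at arbitrary rates.

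For a smooth function $h$, define $h_\tau=e^{(\ell^2-\tau)\nabla^2}h$ and $M_\tau=\sum_iq_ih_\tau(\mathbf x_i)$. Creating or destroying a neutral pair at a point leaves $M_\tau$ unchanged. Since $(\partial_\tau+\nabla^2)h_\tau=0$, Itô's formula gives

$$
dM_\tau=\sqrt2\sum_iq_i\nabla h_\tau(\mathbf x_i)\cdot d\mathbf B_i.
$$

The final value of $M_\tau$ is $\int h\rho$. Therefore

$$
{\rm Var}\int h\rho={\rm Var}\,M_0+2\int_0^{\ell^2}d\tau\,\chi(\tau)\int d^3x\,|\nabla h_\tau|^2,\tag{A.1}
$$

where $\chi$ is the mean comoving density of particles of both signs. In Fourier space this is Eq. (3.2). The reaction rates enter only through $\chi(\tau)$.

A volume $\ell^3$ contains more than $10^{12}$ particles at all times, so the quadratic variation of $M_\tau$ is deterministic to high accuracy. A continuous martingale with deterministic quadratic variation has Gaussian increments, in agreement with Eq. (3.1).

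The same argument applies during the transition. Given the walls and the fluid flow, let $w_j(\mathbf x,t)$ be the probability that a diffusing charge at $(\mathbf x,t)$ is in pocket $j$ when the pockets become isolated. This function is a martingale along each trajectory, and it is the same for both signs of charge. Hence $\sum_iq_iw_j(\mathbf x_i,t)$ is a martingale that annihilation does not affect. It starts at $\int w_j\rho$ and ends at $Q_j$, as used in Sec. 3.2.

## Appendix B: The Diffusion Coefficient

For a heavy quark, $D=2T^2/\kappa$, where $\kappa$ is the momentum diffusion coefficient. In pure $SU(3)$ gauge theory at next-to-leading order [13],

$$
\frac{\kappa}{T^3}=\frac{2g^4}{9\pi}\left[\ln\frac2g-0.647+2.33\,g\right].\tag{B.1}
$$

Lattice results for $1.1<T/T_c<10^4$ are compatible with this expression within their errors [14]. We use the two-loop coupling

$$
g^2=\frac{16\pi^2}{11\lambda}\left(1-\frac{102\ln\lambda}{121\lambda}\right),\qquad \lambda=2\ln\frac{6.74\,T}{\Lambda_{\overline{\rm MS}}},
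$$

with the scale choice of Ref. [14] and $T_c=1.24\,\Lambda_{\overline{\rm MS}}$ [15]. This gives:

| $T/\Lambda$ | 1 | 2 | 10 | $10^2$ | $10^3$ | $10^4$ |
|---|---|---|---|---|---|---|
| $d=DT$ | 1.5 | 2.7 | 6.7 | 15 | 28 | 43 |

These values are reproduced by $d\simeq1.5+1.5z+0.33z^2$ with $z=\ln(T/\Lambda)$. Then $\bar d=\int_0^\infty dz\,e^{-z}d\simeq3.7$, which we round up to 4. Near the transition the lattice prefers smaller values, $d\simeq0.6$–$1.1$ at $1.5\,T_c$ [16]. Using them would lower $\bar d$ and raise $Y_0$.

At $T\simeq m/2$, Eq. (B.1) gives $d\simeq13$–$38$ for $m/\Lambda=10^2$–$10^4$. The heavy-quark limit is only a rough guide at that temperature. We therefore adopt the lower value $d_h=10$ and vary it by a factor of three in Sec. 3.4. We assume throughout that dark gluons dominate the scattering of the quarks. Any additional scattering through the portal can be included in $d(T)$.

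## Appendix C: Details of the Pressure Bound

**Supercooling.** Write Eq. (3.11) as $\epsilon=v_w+p$, where $p\le nT_c/L$. Then

$$
\frac12\frac{d\epsilon^2}{dt}=H_cp+\left(H_c-\frac{3cR^2\epsilon}{R_i^3}\right)v_w.\tag{C.1}
$$

Bulk annihilation alone gives $\dot u\ge\langle\sigma v\rangle n_+\ge\langle\sigma v\rangle n/2$. Hence $2H_c\int p\,dt\le\epsilon_2^2u$.

Choose any $\epsilon_0$ larger than the supercooling at percolation. If $\epsilon(t)>\epsilon_0$, integrate Eq. (C.1) from the last time at which $\epsilon=\epsilon_0$. Over this interval the bracket is at most $H_c(1-R^2/R_*^2)$, where $R_*^2=H_cR_i^3/(3c\epsilon_0)$. The radius decreases monotonically, so the second term integrates to at most $2H_cR_*/3$. Thus

$$
\epsilon^2\le\epsilon_0^2+\frac43\frac{(H_cR_i)^{3/2}}{\sqrt{3c\epsilon_0}}+\epsilon_2^2u.
$$

This also holds trivially when $\epsilon\le\epsilon_0$. The sum of the first two terms is smallest at $\epsilon_0=(27c)^{-1/5}(H_cR_i)^{3/5}$, where it equals $5\epsilon_0^2$. This choice is allowed, because $\epsilon_0\sim10^{-4}$ exceeds the supercooling at percolation, $H_cR_i/(3c)\sim10^{-5}$. Equation (3.13) follows.

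**Surface tension.** Let brackets denote the average with weight $e^{-u}du$, and let $N_-^i$ be the initial minority number. Using $R^{-1}=(4\pi n_-/3N_-)^{1/3}$ and Hölder's inequality,

$$
\langle R^{-1}\rangle\le\left(\frac{4\pi\langle n_-\rangle}{3}\right)^{1/3}\big\langle N_-^{-1/2}\big\rangle^{2/3}=\left(\frac{16\pi\langle n_-\rangle}{3N_-^i}\right)^{1/3}.
$$

In the region of interest $N_-^i>10^{12}$. If $\langle n_-\rangle\ge10^{-4}\Lambda^3$, then $2\gamma\langle R^{-1}\rangle$ is below 1% of $2T_c\langle n_-\rangle$. For smaller $\langle n_-\rangle$, Eq. (3.14) holds already, since $\epsilon_1>2\times10^{-4}$ for $\Lambda\ge1$ TeV.

**Saha constants.** The quark and the ground-state diquark and baryon have 6, 9 and 4 internal states. Therefore

$$
K_2=\frac14\left(\frac{4\pi}{m\Lambda}\right)^{3/2}e^{E_2/\Lambda},\qquad K_3=\frac{3^{3/2}}{54}\left(\frac{2\pi}{m\Lambda}\right)^{3}e^{E_3/\Lambda}.
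$$

The binding energies quoted in Ref. [3] are $E_2=\alpha_B^2m/9$ and $E_3=0.46\,\alpha_B^2m$, where $\alpha_B$ is the coupling at the scale $\alpha_Bm$. For $m/\Lambda=10^2,\ 10^3$ and $3\times10^3$ one has $\alpha_B=0.20,\ 0.126$ and $0.106$. The corresponding values of $B\Lambda^3$ are 0.149, 0.133 and 0.14.
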